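# Long derived topologies on $\mathcal P_\kappa(A)$, and higher stationarity without weak compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the topological characterisation of higher simultaneous stationarity on $\mathcal P_\kappa(A)$ to all levels $\xi<|A|^+$. From a supercompact cardinal, we force the whole extended hierarchy to hold on every $\mathcal P_\kappa\lambda$ at a strongly inaccessible $\kappa$ that is not weakly compact. In a second model, single sets reflect at every level, but two strongly stationary sets have no common reflection point.

## 1. Introduction

A set $S\subseteq\mathcal P_\kappa(A)$ is *$0$-stationary* if it is cofinal. It is *$n$-stationary* if every $m$-stationary set, $m<n$, is $m$-stationary at some point of $S$. This notion is due to Brickhill, Fuchino and Sakai. Reflecting pairs of sets instead gives *$n$-s-stationarity*.

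### Previous results

1. Extending work of Bagaria [B], Torres [T] defined derived topologies $\tau_n$, $n<\omega$, on $\mathcal P_\kappa(A)$. She proved that the $\tau_n$-limit points of $S$ are the points at which $S$ is $n$-s-stationary, and that the non-$n$-s-stationary sets form an ideal. Independently, Cody, Lambie-Hanson and Zhang proved such a characterisation for all $\xi<\kappa$ [CLZ, Theorem 3.16]. At a point $x$, their hierarchy cannot pass level $|x\cap\kappa|$. They asked [CLZ, §5] whether canonical functions allow the theorem to be extended to $\kappa<\xi<|A|^+$, as Cody [Co] had done for sets of ordinals.

2. If $\kappa$ is $\lambda$-supercompact, then $\mathcal P_\kappa\lambda$ is $n$-stationary for all $n$ [T, CLZ, ST]. Suitable two-cardinal indescribability also suffices [CLZ]. Sakai and Torres [ST] showed that strong compactness does not. Benhamou and Zhang [BZ] obtained $n$-stationarity of all $\mathcal P_\kappa\lambda$ with $\kappa\le 2^\omega$. For a strongly inaccessible $\kappa$ that is not weakly compact, they obtained higher reflection for subsets of $\kappa$.

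3. Question 5.3 of [CLZ] asks whether reflection of strongly stationary subsets of $\mathcal P_\kappa(A)$ can be separated from pairwise simultaneous reflection. For Mahlo $\kappa$, strong stationarity is the same as $1$-stationarity [T, CLZ].

### New results

An *index* is a well-ordering $w$ of a subset $\operatorname{fld}(w)$ of $A$. Write $o_w(x)$ for the order type of $w$ on $x\cap\operatorname{fld}(w)$. In §2 we define $\xi$-stationarity and $\xi$-s-stationarity at $x$ for all $\xi<|x|^+$. In §3 we define a topology $\tau_w$ on
$$X=\mathcal P_\kappa(A)\cup\{A\}$$
by iterating the Cantor derivative along $w$. The point $A$ represents $\mathcal P_\kappa(A)$ itself.

**Theorem A.** *Let $\kappa\subseteq A$ be weakly inaccessible and let $w$ be an index. For all $S\subseteq X$ and $x\in X$,*
$$x\text{ is a }\tau_w\text{-limit point of }S\iff S\text{ is }o_w(x)\text{-s-stationary at }x.$$
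*Hence the sets that are not $o_w(x)$-s-stationary at $x$ form an ideal, which is proper exactly when $x$ is not $\tau_w$-isolated.*

*If $\kappa$ is $\lambda$-supercompact, the topologies $\tau_w$ on $\mathcal P_\kappa\lambda$ are all non-discrete, and they increase strictly along the initial segments of any index.*

Finite indices give the main theorems of [T]. The general case answers the topological part of the question in item 1, with no exceptional set of points. We follow [T] in isolating the points $x$ with $|x\cap\kappa|$ singular.

**Theorem B.** *If $\kappa$ is supercompact, there is a $\kappa$-c.c. forcing of size $\kappa$ after which:*

1. *$\kappa$ is strongly inaccessible and not weakly compact;*
2. *$\mathcal P_\kappa\lambda$ is $\xi$-stationary and $\xi$-s-stationary for all cardinals $\lambda\ge\kappa$ and all $\xi<\lambda^+$.*

**Theorem C.** *If $\kappa$ is supercompact, there is a $\kappa$-c.c. forcing of size $\kappa$ after which $\kappa$ is strongly inaccessible and, for every cardinal $\lambda\ge\kappa$:*

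1. *$\mathcal P_\kappa\lambda$ is $\xi$-stationary for all $\xi<\lambda^+$, and in particular every strongly stationary set reflects;*
2. *there are two strongly stationary sets with no common reflection point, so $\mathcal P_\kappa\lambda$ is not $2$-s-stationary;*
3. *$\mathcal P_\kappa\lambda$ is the union of two sets that are not $2$-stationary.*

Theorem B obtains the two-cardinal conclusion of [BZ] at a strongly inaccessible cardinal, and for the longer hierarchy. Theorem C answers [CLZ, Question 5.3]. It also shows that pairs are essential in Theorem A. In that model the non-$\xi$-stationary sets fail to form an ideal for every $2\le\xi<\lambda^+$, so no topology characterises them. To my knowledge, Theorems B and C are new even for finite $\xi$.

The proof of Theorem A follows the pattern of [B, T, CLZ], with canonical functions as in [Co]. The forcing uses Kunen's idea of destroying and resurrecting a large cardinal [Ku]. It adds a square-like sequence, an approach suggested in [CLZ] and used for ordinals by Hayut and Lambie-Hanson [HL]. Our use of a ground-model measure and of transitivity of traces is in the spirit of [BZ].

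## 2. The extended hierarchy

For $x\in X$ put $\kappa_x=|x\cap\kappa|$. Write $y\prec x$ if $y\subseteq x$ and $|y|<\kappa_x$, and let
$${\downarrow}x=\{y:y\prec x\}=\mathcal P_{\kappa_x}(x).$$
The relation $\prec$ is transitive and well-founded. Call $x$ *regular* if $\kappa_x$ is weakly inaccessible.

We say that $S$ is *cofinal*, or *stationary*, *at $x$* if $S\cap{\downarrow}x$ is $\subseteq$-cofinal, or stationary in Jech's sense, in ${\downarrow}x$. We omit "at $x$" when $x=A$.

If $x$ is regular and $b\prec x$, there is $b'$ with $b\prec b'\prec x$. Hence every set cofinal at $x$ has a member $y$ with $b\prec y\prec x$.

**Lemma 2.1.** *Let $x$ be regular and let $E$ be club in ${\downarrow}x$.*

1. *There is a set $T$ cofinal at $x$ such that every regular $y\prec x$ at which $T$ is cofinal belongs to $E$.*
2. *There is a club $E'\subseteq{\downarrow}x$ such that $E$ contains a club of ${\downarrow}y$ for every regular $y\in E'$.*

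*Proof.* By Menas's theorem [J, Lemma 8.26], there is $f:[x]^{<\omega}\to{\downarrow}x$ such that $E$ contains the club
$$E_f=\{y\prec x: f(s)\subseteq y\text{ for all finite }s\subseteq y\}.$$
For (1), take $T=E_f$. For (2), choose $g(s)$ with $f(s)\prec g(s)\prec x$ and take $E'=E_g$. If $y\in E_g$ is regular, then $f$ maps $[y]^{<\omega}$ into ${\downarrow}y$, so $E_f\cap{\downarrow}y$ is club in ${\downarrow}y$. ∎

Let $x$ be regular. Every $\zeta<|x|^+$ equals $o_v(x)$ for some index $v$. If $o_v(x)=o_w(x)$, then $o_v(y)=o_w(y)$ on a club of $y\prec x$, namely those closed under the order isomorphism and its inverse. Thus $o_v$ serves as the $\zeta$-th canonical function at $x$.

**Definition 2.2.** Fix $k\in\{1,2\}$. We use recursion on $\kappa_x$ and then on $\xi<|x|^+$. A set $S$ is *$(\xi,k)$-stationary at $x$* if $x$ is regular, $S$ is cofinal at $x$, and the following holds. Whenever $\zeta<\xi$, $o_v(x)=\zeta$, and $T_1,\dots,T_k$ are $(\zeta,k)$-stationary at $x$, the set
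$$\{y\in S\cap{\downarrow}x:\text{ each }T_l\text{ is }(o_v(y),k)\text{-stationary at }y\}$$
is stationary at $x$.

We say *$\xi$-stationary* when $k=1$ and *$\xi$-s-stationary* when $k=2$.

For each $\zeta$, the choice of $v$ is irrelevant. For finite $\xi$, these are the notions of [T]. Indeed, a finite $\zeta$ has a canonical function that is constant on a club. Asking for stationarily many witnesses makes no difference, because for $n\ge1$ the intersection of an $n$-(s-)stationary set with a club is $n$-(s-)stationary [T, §3].

The definition is **local**. It depends only on $(x,x\cap\kappa,S\cap{\downarrow}x)$ up to isomorphism. For a set of ordinals $x$, it is absolute between models with the same sequences of ordinals of length $|{\downarrow}x|$.

With $k$ understood, let
$$d_w(S)=\{x\in X:S\text{ is }(o_w(x),k)\text{-stationary at }x\}.$$
Thus $d_\emptyset(S)$ is the set of regular points at which $S$ is cofinal. Write $w|a$ for the initial segment of $w$ strictly below $a$. The ordinals below $o_w(x)$ are exactly the $o_{w|a}(x)$ with $a\in x\cap\operatorname{fld}(w)$. So, for regular $x$:

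> $(*)$ $x\in d_w(S)$ if and only if $S$ is cofinal at $x$ and, whenever $a\in x\cap\operatorname{fld}(w)$ and $x\in\bigcap_{l=1}^k d_{w|a}(T_l)$, the set $S\cap\bigcap_{l=1}^k d_{w|a}(T_l)$ is stationary at $x$.

**Lemma 2.3.**

1. *$d_w$ is monotone, and $d_w(S)\subseteq d_v(S)$ if $v$ is an initial segment of $w$.*
2. *If $\xi\ge1$ and $S$ is $(\xi,k)$-stationary at $x$, then so is $S\cap E$ for every club $E\subseteq{\downarrow}x$.*
3. *$d_w(d_w(S))\subseteq d_w(S)$.*

*Proof.* Part (1) is immediate. For (2), the case $\zeta=0$ of the definition shows that $S$ is stationary at $x$, so $S\cap E$ is cofinal at $x$. The sets of witnesses remain stationary when intersected with $E$.

For (3), let $x\in d_w(d_w(S))$. Given $b\prec x$, choose $y\in d_w(S)$ with $b\prec y\prec x$. Some member of $S\cap{\downarrow}y$ contains $b$, so $S$ is cofinal at $x$.

Now take $a,T_1,\dots,T_k$ as in $(*)$ and a club $E\subseteq{\downarrow}x$. Let $E'$ be given by Lemma 2.1(2). By $(*)$, there is
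$$y\in E'\cap d_w(S)\cap\bigcap_l d_{w|a}(T_l)$$
with $a\in y$. By $(*)$ at $y$, the set $S\cap\bigcap_l d_{w|a}(T_l)$ is stationary at $y$. It therefore meets $E$. ∎

## 3. Proof of Theorem A

Let $\tau_\emptyset$ be Torres's initial topology, extended to the point $A$. Non-regular points are isolated, and a regular point $x$ has the basic open neighbourhoods
$$N_b(x)=\{x\}\cup\{y:b\prec y\prec x\}\qquad(b\prec x).$$
Write $\partial_wS$ for the set of $\tau_w$-limit points of $S$. By recursion on the order type of $w$, let $\tau_w$ be generated by $\tau_\emptyset$ and the sets
$$O(a,T)=\{x\in\partial_{w|a}T:a\in x\}\qquad(a\in\operatorname{fld}(w),\ T\subseteq X).$$

If $w$ has type $\xi<\kappa$, the requirement $a\in x$ is automatic on the open set $\{x:\operatorname{fld}(w)\prec x\}$. There, $\tau_w$ is the ordinary $\xi$-th derived topology. For finite $\xi$, every regular point lies in such an open set. This is how Theorem A contains the results of [T].

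Take $k=2$. We prove $\partial_w=d_w$ by induction on the order type of $w$. By the induction hypothesis,
$$O(a,T)=\{x\in d_{w|a}(T):a\in x\}.$$
A regular point at which $O(a',T)$ is cofinal contains $a'$. Together with Lemma 2.3(1) and (3), this gives
$$d_{w|a}(O(a',T))\subseteq O(a',T)\qquad\text{whenever }a'\le_w a.\tag{3.1}$$

**Proof that $\partial_wS\subseteq d_w(S)$.** Let $x\in\partial_wS$. Then $x$ is regular and $S$ is cofinal at $x$. Take $a,T_1,T_2$ as in $(*)$ and a club $E\subseteq{\downarrow}x$. Let $T_0$ be given by Lemma 2.1(1), and let $a_0$ be the $w$-least element of $x\cap\operatorname{fld}(w)$. Since $o_{w|a_0}(x)=0$, the set
$$N_\emptyset(x)\cap O(a_0,T_0)\cap O(a,T_1)\cap O(a,T_2)$$
is a neighbourhood of $x$. It contains some $y\in S\setminus\{x\}$, and then $y\in E\cap d_{w|a}(T_1)\cap d_{w|a}(T_2)$. This verifies $(*)$.

**Proof that $d_w(S)\subseteq\partial_wS$.** Let $x\in d_w(S)$.

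*Claim.* If $x\in O(a_1,T_1)\cap O(a,T_2)$ and $a_1\le_w a$, there is $T$ with
$$x\in O(a,T)\subseteq O(a_1,T_1)\cap O(a,T_2).$$

Put $v=w|a$. If $a_1<_w a$, let $T=T_2\cap O(a_1,T_1)$. Since $O(a_1,T_1)$ is $\tau_v$-open, $x\in\partial_vT$. The required inclusion follows from (3.1).

If $a_1=a$, let $T=O(a,T_1)\cap O(a,T_2)$. The inclusion again follows from (3.1), and it remains to show $x\in\partial_vT$. Let $N$ be a basic $\tau_v$-neighbourhood of $x$, that is, the intersection of some $N_b(x)$ with finitely many sets $O(a',T')$ with $a'<_w a$. For $l=1,2$ we have
$$x\in\partial_v(T_l\cap N)=d_v(T_l\cap N).$$
By $(*)$, there is $y\in d_v(T_1\cap N)\cap d_v(T_2\cap N)$ with $a\in y$ and $b\prec y\prec x$. Then $y\in T$, and $y\in N$ by (3.1). This proves the claim.

By the claim, every $\tau_w$-neighbourhood of $x$ contains either some $N_b(x)$, or some $N_b(x)\cap O(a,T)$ with $x\in O(a,T)$. By $(*)$, each of these sets meets $S\cap{\downarrow}x$. So $x\in\partial_wS$, completing the induction.

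The assertion about ideals follows from $\partial_w(S\cup T)=\partial_wS\cup\partial_wT$.

**The supercompact case.** Let $j:V\to M$ be the ultrapower by a normal measure on $\mathcal P_\kappa\lambda$. Then $M$ is closed under $\lambda^{<\kappa}$-sequences [Ka, 22.11]. Put $x^*=j[\lambda]$.

Suppose $T\subseteq\mathcal P_\kappa\lambda$ is $(\zeta,k)$-stationary and $v$ has type $\zeta$. The map $j{\restriction}\lambda$ carries $(\lambda,\kappa,T)$ isomorphically to $(x^*,x^*\cap j(\kappa),j(T)\cap{\downarrow}x^*)$, and $o_{j(v)}(x^*)=\zeta$. By locality, $d_v(T)\cap\mathcal P_\kappa\lambda$ has measure one. Measure-one sets are stationary, so $\mathcal P_\kappa\lambda$ is $(\xi,k)$-stationary for all $\xi<\lambda^+$.

Consequently $d_w(X)$ and each $O(a,X)$ meet $\mathcal P_\kappa\lambda$. In particular, $\tau_w$ is non-discrete there. A $\prec$-minimal member of $O(a,X)$ is non-isolated in $\tau_{w|a}$, but is isolated in $\tau_u$ for every longer initial segment $u$ of $w$. This proves Theorem A. ∎

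## 4. The forcing

Let $\kappa$ be supercompact. By Laver [L], there is $F:\kappa\to\kappa$ such that, for every cardinal $\theta\ge\kappa$, some $\theta$-supercompactness embedding $j$ satisfies $j(F)(\kappa)=\theta$. Let $D$ be the set of inaccessible $\mu<\kappa$ closed under $F$. Then $D$ is stationary and contains all its regular limit points below $\kappa$.

Fix a set $I$ of *colours*. We use $I=\{0\}$ for Theorem B and $I=\{0,1\}$ for Theorem C. For $c,c'\subseteq\nu$, write $c=^*c'$ if they agree above some $\beta<\nu$.

Define an Easton support iteration $\mathbb P=\mathbb P_\kappa$, nontrivial only at stages $\mu\in D$. Stage $\mu$ chooses a colour $e(\mu)\in I$ and adds a club $c_\mu\subseteq\mu$, as follows.

For $\mu\in D\cup\{\kappa\}$ and $i\in I$, define in $V[G_\mu]$ the poset $\mathbb Q^i_\mu$ of closed bounded sets $q\subseteq\mu$ such that
$$\text{if }\nu\in D\text{ is a limit point of }q,\text{ then }e(\nu)=i\text{ and }q\cap\nu=^*c_\nu.$$
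The order is end-extension. At stage $\mu\in D$, force with the lottery sum of the $\mathbb Q^i_\mu$, $i\in I$. Let $e(\mu)$ be the colour chosen and let $c_\mu$ be the generic club.

There is no forcing at $\kappa$. Let $G$ be $\mathbb P$-generic, and put $W=V[G]$ and $\mathbb Q^i=\mathbb Q^i_\kappa$.

For $\delta<\mu$, the conditions of $\mathbb Q^i_\mu$ with maximum above $\delta$ form a dense ${\le}\delta$-closed set. Indeed, the supremum of a properly extending sequence of limit length at most $\delta$ is then singular, so it can be added as a top point. The usual induction for Easton iterations [Cu, §7] therefore gives the following facts.

**(F1)** We may take $\mathbb P\subseteq V_\kappa$. It is $\kappa$-c.c., and all members of $D\cup\{\kappa\}$ remain inaccessible.

**(F2)** For $\gamma<\kappa$, the tail over $V[G_{\gamma+1}]$ is ${\le}\delta$-strategically closed for every $\delta<\min(D\setminus(\gamma+1))$.

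**(F3)** In $W$, each $\mathbb Q^i$ has size $\kappa$ and adds no sequences of ordinals of length less than $\kappa$.

For $\delta=\min D$, the forcing $\mathbb P$ is a nontrivial forcing of size $\delta$ followed by a ${\le}\delta$-strategically closed one. By Hamkins [H, Lemma 13], it has the $\delta^+$-approximation property:

**(F4)** If $y\in W$ is a set of ordinals and $y\cap a\in V$ for every $a\in V$ with $|a|^V\le\min D$, then $y\in V$.

If $p,q\in\mathbb Q^i$ have the same maximum $\beta$, then $r\mapsto q\cup(r\setminus\beta)$ is an isomorphism between the cones below $p$ and $q$. Any two conditions have extensions with the same maximum. Hence:

**(F5)** The trivial condition of $\mathbb Q^i$ decides every statement with parameters in $W$. Moreover, suppose $C$ is a $\mathbb Q^i$-generic club over $W$, and $c=^*C$ is a club whose closed bounded initial segments lie in $\mathbb Q^i$. Then $c$ is also generic, and $W[c]=W[C]$.

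We say that a statement holds *in $W^i$* if $\mathbb Q^i$ forces it. For $\mu\in D$ put
$$q_\mu=c_\mu\cup\{\mu\}\in\mathbb Q^{e(\mu)}.$$

**Lemma 4.1.** *Let $\mu\in D\cup\{\kappa\}$, and let $B\in V$ be a subset of $D\cap\mu$ that is unbounded in $\mu$. Every colour occurs unboundedly often in $B$. If $\mu\in D$, then $c_\mu$ has a limit point in $B$.*

*Proof.* Conditions in $\mathbb P_\mu$ have bounded support, so the first assertion follows by density.

For the second, work in $V[G_\mu]$ and let $q\in\mathbb Q^i_\mu$. Choose $\nu\in B$ of colour $i$ above $\sup q$, and $\beta\in c_\nu$ above $\sup q$. Then $q\cup(c_\nu\setminus\beta)\cup\{\nu\}$ is a condition extending $q$, and it has $\nu$ as a limit point. ∎

## 5. Preserving higher stationarity

The aim is to show that every higher stationary set of $W$ remains so in some $W^i$. The difficulty is that $W^i$ has new sets which must be reflected. Lemma 5.5 controls each new set by a ground-model set of measure one.

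Fix $k$ and a cardinal $\lambda\ge\kappa$, and take $A=\lambda$. In $V$, let $\theta=\lambda^{<\kappa}$ and choose a $\theta$-supercompactness embedding $j:V\to M$ with $j(F)(\kappa)=\theta$. Then
$$\kappa\in j(D)\quad\text{and}\quad j(D)\cap(\kappa,\theta]=\emptyset.\tag{5.1}$$
Put $x^*=j[\lambda]$. In $V$, let $\mathcal U$ be the family of sets
$$Y\subseteq\{x\in\mathcal P_\kappa\lambda:x\cap\kappa\in D\}$$
such that $x^*\in j(Y)$. This family is closed under finite intersections, and its members are cofinal in $V$.

From now on we work in $W$ unless stated otherwise. By (F1), $|\mathcal P_\kappa\lambda|\le\theta$, and every $\xi<\lambda^+$ is the type of an index in $V$. **All indices below are taken from $V$.**

By (F3), $W$ and $W^i$ have the same $\mathcal P_\kappa\lambda$. By locality, they also agree on whether $y\in d_v(T)$, for $T\in W$ and $y\in\mathcal P_\kappa\lambda$.

If $x\cap\kappa\in D$, call $e(x\cap\kappa)$ the *colour of $x$*. Write $Y[i]$ for the set of members of $Y$ of colour $i$.

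**Lemma 5.1.** *Let $y\in\mathcal P_\kappa\lambda$. If $\{x\prec y:x\cap\kappa\in D\}$ is nonempty and cofinal at $y$, then $y\cap\kappa\in D$.*

*Proof.* The set $y\cap\kappa$ is the union of these ordinals $x\cap\kappa$, each of which is less than $\kappa_y$. So $y\cap\kappa=\kappa_y$, and this is a limit point of $D$. It is regular, since a cofinal subset of smaller size would belong to ${\downarrow}y$ and be covered by no such $x$. ∎

**Lemma 5.2.** *Let $Y\in\mathcal U$ and $y\in d_v(Y)\cap\mathcal P_\kappa\lambda$. Then $\mu=y\cap\kappa\in D$ and $y\in d_v(Y')$, where*
$$Y'=\{x\in Y\cap{\downarrow}y:x\cap\kappa\text{ is a limit point of }c_\mu\}.$$

*Proof.* Lemma 5.1 gives $\mu\in D$. If $o_v(y)\ge1$, apply Lemma 2.3(2). Otherwise we need only show that $Y'$ is cofinal at $y$.

First we check that $y\in V$. If $a\in V$ has size at most $\min D$, then $y\cap a\prec y$. So $y\cap a\subseteq x\subseteq y$ for some $x\in Y$, and $y\cap a=x\cap a\in V$. Now apply (F4).

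Let $b\prec y$. By enlarging $b$, assume $b\in Y$, so that $b\in V$. The set
$$B=\{x\cap\kappa:x\in Y,\ b\subseteq x\subseteq y,\ \operatorname{otp}(x)<\mu\}$$
belongs to $V$, is contained in $D\cap\mu$, and is unbounded in $\mu$. By Lemma 4.1 it contains a limit point of $c_\mu$. Hence some member of $Y'$ contains $b$. ∎

Let $\dot U$ be a $\mathbb Q^i$-name for a subset of $\mathcal P_\kappa\lambda$. For $\nu\in D$, call a club $c\subseteq\nu$ an *$i$-thread of $\nu$* if $c\cup\{\nu\}\in\mathbb Q^i$. For such $c$, put
$$U_c=\{z:\exists\beta\in c\ \ c\cap(\beta+1)\Vdash z\in\dot U\}.$$

**Lemma 5.3.** *Suppose $v$ has type $\zeta$ and $\mathbb Q^i$ forces that $\dot U$ is $(\zeta,k)$-stationary. There is $Y\in\mathcal U$ such that $x\in d_v(U_c)$ for every $x\in Y$ and every $i$-thread $c$ of $x\cap\kappa$.*

*Proof.* Let $Z$ be the set of $x$ such that $x\cap\kappa\in D$ and $x\in d_v(U_c)$ for every $i$-thread $c$ of $x\cap\kappa$. Fix $\mathbb P$-names for $\dot U$ and $Z$, and take $p\in G$ forcing the hypothesis and the definition of $\dot Z$. It suffices to prove that, in $M$,
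$$p\Vdash_{j(\mathbb P)}x^*\in j(\dot Z).\tag{5.2}$$
Indeed, since $j(p)=p$, the ground-model set $Y=\{x:p\Vdash x\in\dot Z\}$ then belongs to $\mathcal U$ and is contained in $Z$.

To prove (5.2), let $G^*\ni p$ be $j(\mathbb P)$-generic over $V$. For the rest of this proof, $G$ denotes its restriction to $\mathbb P$, and $W=V[G]$. The embedding lifts to $j:W\to N=M[G^*]$.

Let $c$ be an $i$-thread of $\kappa$ in $N$. Since $\kappa\in j(D)$, stage $\kappa$ chose colour $i$, and $c=^*C$, where $C$ is the club added at that stage. The stage-$\kappa$ poset of colour $i$ is $\mathbb Q^i$, so $C$ is $\mathbb Q^i$-generic over $W$.

The forcing $\mathbb P*\dot{\mathbb Q}^i$ is $\theta^+$-c.c., so $M[G][C]$ is closed under $\theta$-sequences in $W[C]$ [Cu, §8]. By (5.1) and (F2) in $M$, the rest of $j(\mathbb P)$ adds no $\theta$-sequences of ordinals. Thus $N$ and $W[C]$ have the same $\theta$-sequences of ordinals.

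In particular, the closed bounded initial segments of $c$ lie in $W$, and hence in $\mathbb Q^i$. By (F5), $c$ is generic over $W$ and $W[c]=W[C]$. So the interpretation $\dot U^c$ is $(\zeta,k)$-stationary in $W[C]$.

Let $U_c^*$ be defined in $N$ from $j(\dot U)$ and $c$. The embedding fixes every condition of $\mathbb Q^i$, and $j(z)=j[z]$ for $z\in\mathcal P_\kappa\lambda$. Therefore
$$U_c^*\supseteq\{j[z]:z\in\dot U^c\}.$$
Also $x^*\cap j(\kappa)=\kappa$ and $o_{j(v)}(x^*)=\zeta$. By locality, $N$ satisfies $x^*\in d_{j(v)}(U_c^*)$. As $c$ was arbitrary, $x^*\in j(Z)$. This proves (5.2). ∎

**Corollary 5.4.**

1. *If $T\in W$ is $(\zeta,k)$-stationary in $W^i$ and $v$ has type $\zeta$, then $Y[i]\subseteq d_v(T)$ for some $Y\in\mathcal U$.*
2. *For all $Y\in\mathcal U$ and $i\in I$, the set $Y[i]$ is stationary in $W$.*

*Proof.* For (1), apply Lemma 5.3 to $\check T$. If $x$ has colour $i$, then $c_{x\cap\kappa}$ is an $i$-thread.

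For (2), let $E$ be club and take $T$ from Lemma 2.1(1). It remains cofinal in $W^i$. By (1), there is $Y'\in\mathcal U$ with $Y'[i]\subseteq d_\emptyset(T)$, and hence $Y'[i]\subseteq E$. By Lemma 4.1 with $\mu=\kappa$, the set $(Y\cap Y')[i]$ is nonempty. ∎

**Lemma 5.5.** *Let $\dot U$, $v$ and $Y$ be as in Lemma 5.3. If $y\in d_v(Y)\cap\mathcal P_\kappa\lambda$ has colour $i$, then*
$$q_{y\cap\kappa}\Vdash_{\mathbb Q^i}y\in d_v(\dot U).$$

*Proof.* Put $\mu=y\cap\kappa$ and $c=c_\mu$, and let $Y'$ be as in Lemma 5.2. If $x\in Y'$ and $\nu=x\cap\kappa$, then $c\cap\nu$ is an $i$-thread of $\nu$. Hence
$$x\in d_v(U_{c\cap\nu})\subseteq d_v(U_c).$$
By Lemmas 5.2 and 2.3,
$$y\in d_v(Y')\subseteq d_v(d_v(U_c))\subseteq d_v(U_c).$$
The statement $y\in d_v(U_c)$ remains true in $W^i$, and $q_\mu$ forces $U_c\subseteq\dot U$. ∎

**Proposition 5.6.** *Suppose $k=1$ or $|I|=1$. For every $\xi<\lambda^+$:*

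*$(a_\xi)$ Every $Y\in\mathcal U$ is $(\xi,k)$-stationary in $W$.*

*$(b_\xi)$ Every $S\subseteq\mathcal P_\kappa\lambda$ that is $(\xi,k)$-stationary in $W$ remains so in $W^i$ for some $i\in I$.*

*Proof.* We use induction on $\xi$.

**Proof of $(a_\xi)$.** By Corollary 5.4(2), $Y$ is cofinal. Let $v$ have type $\zeta<\xi$, and let $T_1,\dots,T_k$ be $(\zeta,k)$-stationary in $W$. By $(b_\zeta)$, there is a single $i$ such that all of them remain so in $W^i$. This is the only use of the assumption that $k=1$ or $|I|=1$.

Corollary 5.4(1) gives $Y'\in\mathcal U$ with $Y'[i]\subseteq\bigcap_l d_v(T_l)$. Thus $Y\cap\bigcap_l d_v(T_l)$ contains the stationary set $(Y\cap Y')[i]$.

**Proof of $(b_\xi)$.** Suppose $S$ is a counterexample, and fix an index $w$ of type $\xi$. Let $i\in I$. The set $S$ is still cofinal in $W^i$, so the reflection clause of Definition 2.2 fails there.

By (F5), Lemma 2.1(1) and the maximal principle, there are a proper initial segment $v_i$ of $w$ and names $\dot T,\dot U_1,\dots,\dot U_k$ such that $\mathbb Q^i$ forces:

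- $\dot T$ is cofinal;
- each $\dot U_l$ is $(\operatorname{otp}(v_i),k)$-stationary;
- $S\cap d_\emptyset(\dot T)\cap\bigcap_l d_{v_i}(\dot U_l)=\emptyset$.

Apply Lemma 5.3 to $\dot T$ with the empty index, and to each $\dot U_l$ with $v_i$. Let $Y^i\in\mathcal U$ be the intersection of the resulting sets. If $y\in S\cap d_{v_i}(Y^i)$ had colour $i$, then by Lemma 5.5 the condition $q_{y\cap\kappa}$ would force $y$ into the empty intersection above. So no member of $S\cap d_{v_i}(Y^i)$ has colour $i$.

Let $v$ be the longest of the $v_i$, and put $Y=\bigcap_{i\in I}Y^i$. By Lemma 5.1, every member of $S\cap d_v(Y)$ has a colour. Since $d_v(Y)\subseteq d_{v_i}(Y^i)$ for each $i$, it follows that
$$S\cap d_v(Y)=\emptyset.$$
But $\zeta=\operatorname{otp}(v)<\xi$, and $Y$ is $(\zeta,k)$-stationary by $(a_\zeta)$. This contradicts the $(\xi,k)$-stationarity of $S$ in $W$. ∎

## 6. Proofs of Theorems B and C

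The forcing does not depend on $\lambda$ or $k$, so §5 applies to every cardinal $\lambda\ge\kappa$ in the same extension. The size and chain condition of the forcing, and the inaccessibility of $\kappa$, are given by (F1).

**Proof of Theorem B.** Take $I=\{0\}$. Proposition 5.6, applied with $k=1$ and with $k=2$, gives part (2).

For part (1), consider the following $\Pi^1_1$ statement about $D$ and $\langle c_\nu:\nu\in D\rangle$:

> Every club $c$ has a limit point $\nu\in D$ such that $c\cap\nu\neq^*c_\nu$.

It holds at $\kappa$ in $W$. Indeed, by the $\kappa$-c.c., a club $c\subseteq\kappa$ contains a club $c'\in V$. Choose a limit point $\nu\in D$ of $c'$. By genericity, $c_\nu$ omits unboundedly many points of $c'\cap\nu$.

The statement fails at every $\mu\in D$, as witnessed by $c_\mu$. If $\kappa$ were weakly compact, the statement would reflect to an inaccessible limit point of $D$. Such a point belongs to $D$, a contradiction. ∎

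**Proof of Theorem C.** Take $I=\{0,1\}$. Proposition 5.6 with $k=1$ gives part (1). The reflection points can be chosen in a member of $\mathcal U$. There $\kappa_x$ is inaccessible, so $1$-stationarity implies strong stationarity.

Let $S_i$ be the set of all $x\in\mathcal P_\kappa\lambda$ of colour $i$. By Corollary 5.4, $S_i\cap d_\emptyset(T)$ is stationary for every cofinal $T$. So $S_0$ and $S_1$ are $1$-stationary, that is, strongly stationary.

Suppose $S_i$ reflects at $y\in\mathcal P_\kappa\lambda$. By Lemma 5.1, $\mu=y\cap\kappa\in D$. The set $S_i$ then meets the club
$$\{x\prec y:x\cap\kappa\text{ is a limit point of }c_\mu\}.$$
Every limit point of $c_\mu$ in $D$ has colour $e(\mu)$, so $e(\mu)=i$. Thus $S_i$ reflects only at points of $S_i$. Since $S_0\cap S_1=\emptyset$, part (2) follows.

Finally, $S_0$ contains no reflection point of $S_1$, and $\mathcal P_\kappa\lambda\setminus S_0$ contains no reflection point of $S_0$. Neither set is $2$-stationary, which proves part (3). ∎

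**Remark.** For a single $\lambda$, the proofs need only one $\lambda^{<\kappa}$-supercompactness embedding satisfying (5.1). In particular, for $\lambda=\kappa$ both theorems follow from a measurable cardinal, taking $D$ to be the set of all inaccessibles below $\kappa$.
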